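\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Am}{\mathcal{A}_{m_1,m_2}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}

\title[Two attracting phases beyond the Coulomb kernel]{Ground states of two attracting phases beyond the Coulomb kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two phase model with cross and self attraction of Cicalese, De Luca, Novaga and Ponsiglione, who solved the weakly attractive case for the Coulomb kernel. We solve this case for all Riesz kernels more singular than the Coulomb one, and we find exactly the powers for which their improved Riesz inequality holds. For Coulomb forces we give a necessary and sufficient condition for existence, with self interactions of arbitrary sign. For the Gaussian kernel we show that ground states need not be radial.
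\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two species that attract each other, and that compete for the available space, may mix or sort themselves into layers. A variational model for this alternative was introduced by Cicalese, De Luca, Novaga and Ponsiglione in \cite{CDNP}. Given a radially decreasing kernel $K$ on $\R^N$, one minimizes
\begin{equation}\label{energy}
\E(f_1,f_2)=c_{11}J(f_1,f_1)+c_{22}J(f_2,f_2)-2J(f_1,f_2),
\end{equation}
where
\[
J(f,g)=\int_{\R^N}\int_{\R^N}f(x)\,g(y)\,K(x-y)\ud x\ud y,
\]
among densities $f_i\ge0$ of mass $m_i$ with $f_1+f_2\le1$. Related models with diffusion are studied in \cite{BBP,BDFS}.

Let us recall the results of \cite{CDNP}. Minimizers exist if $c_{11},c_{22}\le0$. In the \emph{strongly attractive case} $c_{11}+c_{22}\le-2$ the Riesz inequality identifies them, unless both coefficients are below $-1$. In the \emph{weakly attractive case} $c_{11}+c_{22}>-2$ the terms of the energy compete. For general positive definite kernels the minimizer is found there only when $(c_{11}+1)m_1=(c_{22}+1)m_2$. The main result of \cite{CDNP} settles the weakly attractive case for the Coulomb kernel: the two phases fill a ball, made of a homogeneous core and a pure shell. It implies the improved Riesz inequality
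\begin{equation}\label{IR}
J(E_1^*,E_2^*)-J(E_1,E_2)\ge\tfrac12\big(J(E_1^*,E_1^*)-J(E_1,E_1)\big)\qquad\text{for }E_1\subset E_2,
\end{equation}
where $E^*$ is the centered ball with the volume of $E$. The authors ask what happens for power law and Gaussian kernels, whether \eqref{IR} holds for other kernels, and for which masses minimizers exist if some $c_{ii}$ is positive. We are not aware of later answers. We address these questions in dimension $N\ge2$.

Our main result (Theorem \ref{main}) solves the weakly attractive case for the kernels $|x|^{2s-N}$, $0<s<1$, for all masses and all coefficients. The minimizer is unique up to translations and radial, and the two phases fill a ball $B_R$. The core is no longer homogeneous. If $c_{11},c_{22}\ge-1$, one of the densities is a multiple of
\[
I\Big(\frac{(r^2-|x|^2)_+}{R^2-|x|^2};\,1-s,\,s\Big),
\]
where $I$ is the regularized incomplete Beta function and $r$ solves an explicit equation. Mixing persists when one coefficient crosses the value $-1$, at which Coulomb phases separate.

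We then consider the kernels $K_\lambda=|x|^{-\lambda}/\lambda$ with $-2<\lambda<N-2$. Here we prove \eqref{IR} with a larger constant (Proposition \ref{sub}). It follows that the minimizer is a pure ball inside a pure shell if one coefficient is at most $-1$, and also, whatever the weakly attractive coefficients, if one mass is small compared with the other (Theorem \ref{coreshell}). Altogether, \eqref{IR} holds for $K_\lambda$ \emph{if and only if} $-2\le\lambda\le N-2$ (Corollary \ref{sharp}).

For the Coulomb kernel in dimension $N\ge3$ we allow arbitrary real coefficients. A minimizer exists \emph{if and only if} $c_{11}m_1\le m_2$ and $c_{22}m_2\le m_1$, and we find all the minimizers when a coefficient is positive (Theorem \ref{coulomb}). A threshold of this type was obtained in \cite{BKR} for $c_{11}=c_{22}=1$, with one phase held fixed.

These results suggest that weakly attractive ground states could be radial for every decreasing positive definite kernel. This is false: it fails for the Gaussian kernel, already with $c_{11}=c_{22}=0$ (Theorem \ref{gauss}). The cases we leave open are listed at the end of the paper.

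Our starting point, as in \cite{CDNP}, is Talenti's method \cite{Ta}. The proof in \cite{CDNP} uses a pointwise comparison of potentials which is tied to the Laplacian. For $0<s<1$ we use instead an integral comparison, of the kind proved in \cite{DV,FV}, and we test it against the Lagrange multiplier of the problem restricted to a ball. The key point is that this multiplier is radially nonincreasing. When the constraint $f_1\le1$ is inactive, the restricted problem is a constrained equilibrium problem, recently solved by Coroian, Dragnev, Legg and Orive \cite{CDLO}. Thus the profile on a given ball is not new in that case; what we prove is that it is optimal among all shapes. For $\lambda<N-2$ we factor the kernel through the Coulomb one.

Section \ref{secvar} contains the notation and two basic tools. Sections \ref{secfrac} and \ref{secsub} treat the powers on the two sides of the Coulomb exponent. The Coulomb and Gaussian kernels are studied in Sections \ref{seccoul} and \ref{secgauss}.

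\section{The variational problem}\label{secvar}

\subsection{Description of the model}
Throughout, $N\ge2$ and $K\in L^1_{\rm loc}(\R^N)$ is radial and strictly decreasing. For $\lambda<N$ we set $K_\lambda=|x|^{-\lambda}/\lambda$, with $K_0=-\log|x|$. Minimizers do not change if we add a constant to $K$ or multiply it by a positive number. We write $J(f)=J(f,f)$, and inside $J$ we identify sets with their characteristic functions. The centered balls of radius $r$ and of volume $m$ are $B_r$ and $B^m$, and $\omega_N=|B_1|$. The symmetric decreasing rearrangement of $v$ is $v^*$. Let
\begin{gather*}
\D_m=\Big\{f:\ 0\le f\le1,\ \int f=m\Big\},\\
\Am=\{(f_1,f_2)\in\D_{m_1}\times\D_{m_2}:\ f_1+f_2\le1\}.
\end{gather*}
A minimizer always means a minimizer of \eqref{energy} in $\Am$, with $m_1,m_2>0$. If $c_{11},c_{22}\le0$, minimizers exist and have compact support \cite[Theorem 1.8 and Proposition 1.11]{CDNP}.

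We use the notation
\[
a=-c_{11},\quad b=-c_{22},\quad \rho=f_1+f_2,\quad M=m_1+m_2,\quad B=B^M=B_R .
\]
If $b<1$, substituting $f_2=\rho-f_1$ gives
\begin{equation}\label{red}
-\E(f_1,f_2)=b\,J(\rho)+(1-b)\,T_\kappa(f_1,\rho),\qquad \kappa=\frac{2-a-b}{1-b},
\end{equation}
where
\[
T_\kappa(f,\rho)=2J(f,\rho)-\kappa J(f).
\]
In the weakly attractive case we can label the phases so that
\begin{equation}\label{weak}
a,b\ge0,\qquad a+b<2,\qquad (1-a)\,m_1\le(1-b)\,m_2 .
\end{equation}
Then $b<1$ and $0<\kappa\le M/m_1$. Moreover, $\kappa\ge1$ if and only if $a\le1$.

\subsection{Some preliminary results}
We use the Riesz inequality in the following form; see \cite[Theorems 3.7 and 3.9]{LL} and \cite[Lemma 2.1]{CDNP}.

\begin{lemma}[\bf Riesz inequality]\label{riesz}
If $f\in\D_m$ and $g\in\D_{m'}$, then $J(f,g)\le J(B^m,B^{m'})$. Equality holds only if $f$ and $g$ are characteristic functions of concentric balls. The inequality remains true for radial nonincreasing kernels.
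\end{lemma}

The next lemma is a version of Talenti's argument. Let $P(\mu)=N\omega_N^{1/N}\mu^{1-1/N}$ be the perimeter of $B^\mu$. Let $U$ be a centered ball, or $U=\R^N$ with $N\ge3$. We denote by $J_U$ the bilinear form whose kernel is the Dirichlet Green function of $-\Delta$ in $U$. For radial $g,h\in L^1\cap L^\infty(U)$, the divergence theorem gives
\begin{equation}\label{radial}
J_U(g,h)=\int_0^{|U|}\Big(\int_{B^\mu}g\Big)\Big(\int_{B^\mu}h\Big)\frac{\ud\mu}{P(\mu)^2}.
\end{equation}

\begin{lemma}\label{talenti}
Let $0\le g\in L^1\cap L^\infty(U)$, $g\ne0$, and let $V$ be its Green potential. For $0<t<\max V$ set $S_t=\{V>t\}$, $\Phi_h(t)=\int_{S_t}h$ and $\ud\sigma=\ud t/\Phi_g(t)$. Then, for $0\le h\in L^1\cap L^\infty(U)$ and every Borel function $q\ge0$,
\begin{gather}
J_U(g,h)=\int\Phi_g\Phi_h\ud\sigma,\qquad J_U(h,h)\ge\int\Phi_h^2\ud\sigma,\label{tal1}\\
\int q(|S_t|)\ud\sigma(t)\le\int_0^{|U|}q(\mu)\frac{\ud\mu}{P(\mu)^2}.\label{tal2}
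\end{gather}
\end{lemma}

\begin{proof}
We have $\Phi_g>0$ by the maximum principle. The identity in \eqref{tal1} is the layer cake formula for $\int Vh$. Let $\eta\ge0$ be a bounded Borel function vanishing near $0$, and let $\psi=\int_0^V\eta$. Testing $-\Delta V=g$ with $\int_0^V\eta^2$ gives $\int|\nabla\psi|^2=\int\eta^2\Phi_g\ud t$. Hence
\[
J_U(h,h)\ge2\int h\psi-\int|\nabla\psi|^2=\int(2\eta\,\Phi_h-\eta^2\Phi_g)\ud t .
\]
Letting $\eta$ increase to $\Phi_h/\Phi_g$ proves the inequality in \eqref{tal1}.

Set $\mu(t)=|S_t|$. By \cite{Ta}, the coarea formula and the isoperimetric inequality yield $P(\mu(t))^2\le-\mu'(t)\,\Phi_g(t)$ for a.e.\ $t$. Thus $\ud\sigma\le-\mu'P(\mu)^{-2}\ud t$, and \eqref{tal2} follows because $\mu$ is monotone.
\end{proof}

\section{Riesz kernels with $N-2<\lambda<N$}\label{secfrac}

In this section $\lambda=N-2s$ with $0<s<1$, and $K$ is the multiple of $K_\lambda$ satisfying $(-\Delta)^sK=\delta_0$. It is positive definite. Let $k(z)=C_{N,s}|z|^{-N-2s}$ be the kernel of $(-\Delta)^s$, and set
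\[
D(v,w)=\frac12\iint(v(x)-v(y))(w(x)-w(y))\,k(x-y)\ud x\ud y,\qquad D(v)=D(v,v).
\]
Let $\dot H^s=\{v\in L^{2N/(N-2s)}:D(v)<\infty\}$. If $u\in L^1\cap L^\infty$, then $K*u$ is continuous, vanishes at infinity, belongs to $\dot H^s$, and
\begin{equation}\label{weakform}
D(K*u,\varphi)=\int u\varphi\qquad\text{for all }\varphi\in\dot H^s .
\end{equation}
For $0\le v\in\dot H^s$ we have
\begin{equation}\label{PS}
D(v^*)\le D(v),\quad\text{with equality only if $v$ is a translate of $v^*$};
\end{equation}
see \cite{AL} and \cite[Theorem A.1]{FS}. We also note that the potential of a nonzero nonnegative density supported in $\overline{B_t}$ is strictly decreasing along rays in $\{|x|\ge t\}$. This holds for any strictly decreasing kernel, since all the distances to the support increase.

\subsection{A comparison lemma}
The following is a dual form of the fractional Talenti inequality. The use of truncations and of the Riesz inequality in its proof follows \cite{FV}.

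\begin{lemma}\label{comp}
Let $u\in L^1\cap L^\infty$ be such that $W=K*u$ is radial and nonincreasing. Then
\[
\int(K*f)^*\,u\le\int_{B^m}W\qquad\text{for every }f\in\D_m .
\]
\end{lemma}

\begin{proof}
Let $V=K*f$. Convolving $f$ with a narrow Gaussian of unit mass keeps it in $\D_m$ and changes $V$, hence $V^*$, by a uniformly small amount. So we may assume that $V$ is real analytic. Its level sets are then null, and $V^*$ is positive and strictly decreasing.

Fix $t>0$ and test \eqref{weakform} with $\min\{1,(V-t)_+/\e\}$. The integrand in $D$ is nonnegative, so Fatou's lemma gives
\[
D(V,\chi_{\{V>t\}})\le\int_{\{V>t\}}f\le\min\{|\{V>t\}|,m\}.
\]
For sets $E\subset F$ of finite measure,
\[
D(\chi_E,\chi_F)=\int_E\int_{\R^N\setminus F}k(x-y)\ud y\ud x\ge D(\chi_{E^*},\chi_{F^*}).
\]
Indeed, with $k_n=\min\{k,n\}$ in place of $k$ the double integral equals $|E|\,\|k_n\|_1-\int_E\int_Fk_n$, so we can apply Lemma \ref{riesz} and let $n\to\infty$. Since $D(V,\chi_{\{V>t\}})=\int_0^\infty D(\chi_{\{V>\tau\}},\chi_{\{V>t\}})\ud\tau$, this quantity does not increase when $V$ is replaced by $V^*$. Every centered ball is a superlevel set of $V^*$, and therefore
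\[
D(V^*,\chi_{B^\mu})\le\min\{\mu,m\}=|B^\mu\cap B^m|\qquad\text{for all }\mu>0 .
\]
Finally, $W\ge0$ and its superlevel sets are centered balls. By \eqref{weakform} and Tonelli's theorem,
\[
\int V^*u=\int_0^\infty D(V^*,\chi_{\{W>\tau\}})\ud\tau\le\int_0^\infty|\{W>\tau\}\cap B^m|\ud\tau=\int_{B^m}W.\qedhere
\]
\end{proof}

\subsection{The problem in a ball}
Let $0<m<M$ and $0<\kappa\le M/m$. The set $\C_m=\{f\in\D_m:f\le\chi_B\}$ is convex and weakly compact in $L^2(B)$, and $T_\kappa(\cdot,\chi_B)$ is continuous and strictly concave on it. So there is a unique maximizer $f^\circ\in\C_m$. It is characterized by
\begin{equation}\label{opt}
\int hW\le\int f^\circ W\quad\text{for all }h\in\C_m,\qquad\text{where }W=K*u,\quad u=\chi_B-\kappa f^\circ .
\end{equation}
For $z\in[0,1]$ and $\alpha,\alpha'>0$ let
\[
I(z;\alpha,\alpha')=\frac{\Gamma(\alpha+\alpha')}{\Gamma(\alpha)\Gamma(\alpha')}\int_0^zt^{\alpha-1}(1-t)^{\alpha'-1}\ud t .
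\]
We define $r\in(0,R]$ and a function $\nu$, vanishing outside $B$, by
\begin{equation}\label{nu}
I\Big(\frac{r^2}{R^2};\frac N2+1-s,s\Big)=\frac{\kappa m}{M},\qquad
\nu(x)=I\Big(\frac{(r^2-|x|^2)_+}{R^2-|x|^2};1-s,s\Big).
\end{equation}
Part (i) of the next lemma amounts to the constrained equilibrium problem solved by balayage in \cite[Section 3]{CDLO}. We verify it by superposing equilibrium measures, in the spirit of \cite{BR}, because this also gives the monotonicity of $W$.

\begin{lemma}\label{ball}
The function $W$ in \eqref{opt} is radial and nonincreasing. Moreover:
\begin{itemize}
\item[(i)] if $\nu(0)\le\kappa$, then $f^\circ=\nu/\kappa$;
\item[(ii)] if $\nu(0)>\kappa$, then $f^\circ$ is radial and there are $0<r_0\le r_1\le R$ such that $f^\circ=1$ in $B_{r_0}$, $f^\circ$ is strictly decreasing for $r_0<|x|<r_1$, and $f^\circ=0$ outside $B_{r_1}$.
\end{itemize}
\end{lemma}

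\begin{proof}
(i) For $\tau>0$ let $e_\tau(x)=(\tau-|x|^2)^{-s}$ if $|x|^2<\tau$, and $e_\tau(x)=0$ otherwise. By a classical result of M.~Riesz, $K*e_\tau$ is constant in $\overline{B_{\sqrt\tau}}$ \cite[Chapter II, \S3]{La}. Hence it is radial and nonincreasing in $\R^N$. The substitution $\tau=|x|^2+t(R^2-|x|^2)$ gives
\[
\chi_B=\frac{\sin\pi s}{\pi}\int_0^{R^2}e_\tau\,(R^2-\tau)^{s-1}\ud\tau,\qquad
\nu=\frac{\sin\pi s}{\pi}\int_0^{r^2}e_\tau\,(R^2-\tau)^{s-1}\ud\tau .
\]
As $\int e_\tau$ is proportional to $\tau^{N/2-s}$, the choice of $r$ means that $\int\nu=\kappa m$. Thus $\nu/\kappa\in\C_m$. The function $\chi_B-\nu$ is a nonnegative superposition of the $e_\tau$ with $\tau\ge r^2$. Its potential is therefore nonincreasing, and equals its maximum on $B_r$, where $\nu$ is concentrated. So $\nu/\kappa$ satisfies \eqref{opt}.

(ii) Now $\kappa<1$, so that $u=(1-\kappa)\chi_B+\kappa(\chi_B-f^\circ)\ge0$ and $W\ge0$. By \eqref{opt}, $\chi_B-f^\circ$ minimizes $\int hW$ over $h\in\C_{M-m}$. Since $(W\chi_B)^*\le W^*$, the bathtub principle gives
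\[
\int(\chi_B-f^\circ)W=\int_{B\setminus B^m}(W\chi_B)^*\le\int_{B\setminus B^m}W^*\le\int(\chi_B-f^\circ)W^* .
\]
Also $\int_BW\le\int_BW^*$. Hence $\int uW^*\ge\int uW=D(W)$, and by \eqref{PS}
\[
D(W^*-W)=D(W^*)-2\int uW^*+D(W)\le0 .
\]
This proves that $W=W^*$.

Let $\ell$ be the value of $W$ on $\partial B^m$. Since $W$ is strictly decreasing outside $B$, we have $\{W>\ell\}=B_{r_0}$ and $\{W\ge\ell\}=\overline{B_{r_1}}$ with $0\le r_0\le r_1\le R$. By \eqref{opt}, $f^\circ=1$ in $B_{r_0}$ and $f^\circ=0$ outside $B_{r_1}$. If $r_0=0$, then $W$ is maximal on the support of $f^\circ$, so $\kappa f^\circ$ satisfies \eqref{opt} with $(1,\kappa m)$ in place of $(\kappa,m)$. Part (i) would give $\kappa f^\circ=\nu$, contradicting $\nu(0)>\kappa$. Thus $r_0>0$.

In the annulus $r_0<|x|<r_1$ the function $W$ is constant, so there
\[
u=(-\Delta)^sW=\int_0^\ell k*\chi_{\{W\le\tau\}}\ud\tau-\int_\ell^\infty k*\chi_{\{W>\tau\}}\ud\tau .
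\]
The first integrand is radial and subharmonic in $B_{r_1}$, hence nondecreasing in $|x|$. The second is strictly decreasing outside $B_{r_0}$ when $\tau<W(0)$. So $f^\circ=(1-u)/\kappa$ is strictly decreasing in the annulus.
\end{proof}

\subsection{The weakly attractive case $c_{11}+c_{22}>-2$}
Recall that \eqref{weak} describes the whole weakly attractive case, up to exchanging the phases.

\begin{theorem}\label{main}
Let $K=|x|^{2s-N}$ with $0<s<1$, and assume \eqref{weak}. Up to a translation, the unique minimizer is
\[
(f_1,f_2)=(f^\circ,\chi_B-f^\circ),
\]
where $f^\circ$ is the radial nonincreasing function of Lemma \ref{ball} with $m=m_1$ and $\kappa$ as in \eqref{red}. In particular, if $\nu(0)\le\kappa$, which is always the case when $c_{11}\ge-1$, then
\[
f_1(x)=\frac{c_{22}+1}{c_{11}+c_{22}+2}\;I\Big(\frac{(r^2-|x|^2)_+}{R^2-|x|^2};1-s,s\Big)\qquad\text{in }B,
\]
with $r$ given by \eqref{nu}.
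\end{theorem}

\begin{proof}
By \eqref{red} and Lemma \ref{riesz}, it suffices to show that $(f^\circ,\chi_B)$ and its translates are the only maximizers of $T_\kappa$ in $\D_m\times\D_M$. Take $(f,\rho)$ in this set. Let $V=K*f$ and $V^\circ=K*f^\circ$, and let $u,W$ be as in \eqref{opt}. By the bathtub principle and \eqref{PS},
\begin{align}
T_\kappa(f,\rho)=2\int V\rho-\kappa D(V)&\le2\int_BV^*-\kappa D(V^*)\label{first}\\
&=2\int V^*u+\kappa J(f^\circ)-\kappa D(V^*-V^\circ).\nonumber
\end{align}
In the last step we wrote $\chi_B=u+\kappa f^\circ$ and used $\int V^*f^\circ=D(V^*,V^\circ)$. Lemmas \ref{comp} and \ref{ball}, together with \eqref{opt}, give
\[
\int V^*u\le\int_{B^m}W\le\int f^\circ W=J(f^\circ,B)-\kappa J(f^\circ).
\]
Therefore
\[
T_\kappa(f,\rho)\le T_\kappa(f^\circ,\chi_B)-\kappa D(V^*-V^\circ),
\]
and $(f^\circ,\chi_B)$ is a maximizer.

If $(f,\rho)$ is another one, then $V^*=V^\circ$ and equality holds in \eqref{first}. In particular $D(V)=D(V^*)$. By \eqref{PS}, after a translation $V=V^\circ$, that is, $f=f^\circ$. Moreover $\int V^\circ\rho=\int_BV^\circ$. Since $V^\circ$ is nonincreasing, and strictly decreasing for $|x|\ge R$, this forces $\rho=\chi_B$.
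\end{proof}

For $s=1/2$, for instance for the kernel $1/|x|$ in the plane, the profile is
\[
\nu(x)=\frac2\pi\arcsin\sqrt{\frac{(r^2-|x|^2)_+}{R^2-|x|^2}}.
\]
For every $s$, if $c_{11}=-1<c_{22}$ then $\nu(0)<1=\kappa$. So the explicit formula, and with it the mixing of the phases, extends to some range of $c_{11}<-1$.

\subsection{The case $c_{11},c_{22}<-1$}
Theorem \ref{main} and \cite[Theorem 2.4]{CDNP} cover all nonpositive coefficients except these. Here we obtain partial symmetry, by combining reflection positivity \cite{LM,FL} with the bisection argument used for double bubbles \cite{Hu}. For related separation results see \cite[Proposition 3.2]{CDNP} and \cite{BBP}.

\begin{proposition}\label{axial}
Let $c_{11},c_{22}<-1$ and let $(f_1,f_2)$ be a minimizer. Then $f_1$ and $f_2$ are characteristic functions, and there is a line such that both are symmetric in every hyperplane containing it.
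\end{proposition}

\begin{proof}
The functional $-\E=J(\rho)+(a-1)J(f_1)+(b-1)J(f_2)$ is strictly convex, so $(f_1,f_2)$ is an extreme point of $\Am$. It must take only the values $(0,0)$, $(1,0)$ and $(0,1)$, since otherwise we could both add and subtract a small perturbation of mean zero.

Fix a hyperplane, and let $g^\pm$ be the two functions that are symmetric in it and agree with $g$ on one side. By \cite[Theorem 1.2]{FL}, $J(g^+)+J(g^-)\ge2J(g)$, with equality only if $g$ is symmetric. If the hyperplane bisects both masses, the pairs $(f_1^\pm,f_2^\pm)$ are admissible, so by minimality $f_1$ and $f_2$ are symmetric.

By the planar ham sandwich theorem, every two dimensional subspace contains the normal of such a hyperplane. Inductively we find $N-1$ mutually orthogonal hyperplanes of symmetry, which meet in a line. The composition of their reflections exchanges the two sides of any hyperplane containing this line. Each of these hyperplanes thus bisects both masses.
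\end{proof}

\section{Power law kernels with $\lambda<N-2$}\label{secsub}

In this section $K=K_\lambda$ and $\beta=(N-2-\lambda)/2$.

\begin{proposition}\label{sub}
Let $-2<\lambda<N-2$, $0<m<M$ and $\kappa_0=(M/m)^{\beta/N}$. For all compactly supported $f\in\D_m$ and $\rho\in\D_M$,
\begin{equation}\label{subineq}
T_{\kappa_0}(f,\rho)\le T_{\kappa_0}(\chi_{B^m},\chi_{B^M}).
\end{equation}
\end{proposition}

\begin{proof}
Note that $0<\beta<N/2$. Let $H=|x|^{\beta-N}$ and $H_n=H\chi_{B_n}$. Write $B^m=B_r$, so that $\kappa_0=(R/r)^\beta$, and set
\[
X_n(\mu)=\int_{B^\mu}H_n*\chi_{B_r},\qquad Y_n(\mu)=\int_{B^\mu}H_n*\chi_{B_R}.
\]

\emph{Step 1: $Y_n\ge\kappa_0X_n$ for $n$ large.} Let $u=\chi_{B_R}-\kappa_0\chi_{B_r}$. By scaling, and since $H*\chi_{B_r}$ is radially decreasing,
\[
H*\chi_{B_R}(x)=\kappa_0\,(H*\chi_{B_r})(rx/R)\ge\kappa_0\,H*\chi_{B_r}(x).
\]
Thus $H_n*u=H*u\ge0$ in $B_{n-R}$. Since $\int u=M-\kappa_0m>0$, the integral of this function over $B_{n-R}$ is at least $c\,n^\beta$ for large $n$, with $c>0$. Outside $B_{n-R}$ the function $H_n*u$ is $O(n^{\beta-N})$, and it vanishes outside $B_{n+R}$, so its $L^1$ norm there is $O(n^{\beta-1})$. Hence $\int_{B^\mu}H_n*u\ge0$ for all $\mu$ if $n$ is large.

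\emph{Step 2: an approximating kernel.} Let $g=H_n*f$ and $h=H_n*\rho$. If $|S|=\mu$, Lemma \ref{riesz} gives $X:=\int_Sg\le X_n(\mu)$ and $Y:=\int_Sh\le Y_n(\mu)$. By Step 1, $t\mapsto2tY_n-\kappa_0t^2$ is nondecreasing on $[0,X_n]$. Therefore
\[
2XY-\kappa_0X^2\le2X_n(\mu)Y_n(\mu)-\kappa_0X_n(\mu)^2=:q(\mu),\qquad q\ge0 .
\]
For a large ball $U$, Lemma \ref{talenti} now yields
\[
2J_U(g,h)-\kappa_0J_U(g,g)\le\int_0^{|U|}q(\mu)\frac{\ud\mu}{P(\mu)^2}.
\]
By \eqref{radial}, this is an equality for $(f,\rho)=(\chi_{B_r},\chi_{B_R})$. Let $G$ be the fundamental solution of $-\Delta$. As $U\uparrow\R^N$, the Green function of $U$ differs from $G(x-y)$ by a constant plus a term tending to zero locally uniformly. Constants do not affect the comparison, because the masses are fixed. So \eqref{subineq} holds for the kernel $G*H_n*H_n$.

\emph{Step 3: passage to the limit.} By homogeneity, $H*H$ is a positive multiple of $|x|^{-\lambda-2}$, and so is $-\Delta K_\lambda$. Choose $C>0$ with $H*H=-C\Delta K_\lambda$. The function $Z_n=G*H_n*H_n-CK_\lambda$ is radial, and for $|x|\le n/2$
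\[
0\le\Delta Z_n=H*H-H_n*H_n\le C'n^{2\beta-N}.
\]
Integrating in the radial variable, we find that $Z_n-Z_n(0)\to0$ locally uniformly. This proves \eqref{subineq} for $K_\lambda$.
\end{proof}

\begin{theorem}\label{coreshell}
Let $-2<\lambda<N-2$. Assume \eqref{weak} and
\begin{equation}\label{cond}
\frac{c_{11}+c_{22}+2}{c_{22}+1}<\Big(1+\frac{m_2}{m_1}\Big)^{\frac{N-2-\lambda}{2N}} .
\end{equation}
Then, up to a translation, the unique minimizer is $(\chi_{B^{m_1}},\chi_{B\setminus B^{m_1}})$. In particular, this holds for all masses if $c_{11}\le-1$.
\end{theorem}

\begin{proof}
Condition \eqref{cond} says that $\kappa<\kappa_0$, with $m=m_1$. We write
\[
T_\kappa(f_1,\rho)=\frac{\kappa}{\kappa_0}\,T_{\kappa_0}(f_1,\rho)+2\Big(1-\frac\kappa{\kappa_0}\Big)J(f_1,\rho)
\]
and insert this in \eqref{red}. Minimizers exist and have compact support. By Proposition \ref{sub} and Lemma \ref{riesz}, concentric balls maximize all three resulting terms, and they are the only maximizers of $J(f_1,\rho)$.
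\end{proof}

\begin{corollary}\label{sharp}
Let $\lambda<N$. Inequality \eqref{IR} holds for $K_\lambda$ and all bounded measurable sets $E_1\subset E_2$ if and only if $-2\le\lambda\le N-2$. In this range, if $|E_1|>0$, the constant $\frac12$ can be replaced by $\frac12(|E_2|/|E_1|)^{\beta/N}$.
\end{corollary}

\begin{proof}
We may assume $0<|E_1|<|E_2|$. For $-2<\lambda<N-2$ the inequality with the larger constant is \eqref{subineq}. The endpoints follow because $(|x|^{-\lambda}-1)/\lambda$ depends continuously on $\lambda$ in $L^1_{\rm loc}$.

Let $\lambda>N-2$ and $0<m<M$. By Lemma \ref{ball} with $\kappa=1$, we have $T_1(\nu,\chi_B)>T_1(\chi_{B^m},\chi_B)$, since $\nu$ is not a characteristic function. Characteristic functions are weakly dense in $\C_m$, and $T_1(\cdot,\chi_B)$ is weakly continuous there. So \eqref{IR} fails for some $E_1\subset E_2=B$.

Let $\lambda=-p<-2$, $E_2=B_1$ and $F=B_1\setminus E_1$. Since $T_1(\chi_{E_1},\chi_{B_1})=J(B_1)-J(F)$, inequality \eqref{IR} says that the outer annulus maximizes the mean of $|x-y|^p$ over $F\times F$ at given $|F|$. As $|F|\to0$, this mean tends to $2^{p-1}$ for two equal balls placed near antipodal points. For the annulus it tends to the mean of $|x-y|^p$ over $\partial B_1\times\partial B_1$. The latter is smaller than the mean of $2^{p-2}|x-y|^2$, which is $2^{p-1}$. So \eqref{IR} fails again.
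\end{proof}

\section{The Coulomb kernel with self repulsion}\label{seccoul}

Here $N\ge3$, $K$ is the fundamental solution of $-\Delta$, and $c_{11},c_{22}$ are arbitrary real numbers. If one of them is positive, we may assume that it is $c_{22}$.

\begin{theorem}\label{coulomb}
A minimizer exists if and only if
\begin{equation}\label{neutral}
c_{11}m_1\le m_2\qquad\text{and}\qquad c_{22}m_2\le m_1 .
\end{equation}
Assume \eqref{neutral} and $c_{22}>0$, so that $c_{11}c_{22}\le1$.
\begin{itemize}
\item[(i)] If $c_{11}c_{22}=1$, the minimizers are the admissible pairs with $f_1=c_{22}f_2$.
\item[(ii)] If $c_{11}c_{22}<1$, let $\theta=\frac{c_{22}+1}{c_{11}+c_{22}+2}$ for $c_{11}>-1$ and $\theta=1$ otherwise. Let $\mu_0=\min\{\frac{m_1}\theta,\frac{m_2}{1-\theta}\}$. The minimizer is unique up to a translation. It equals $(\theta,1-\theta)$ in $B^{\mu_0}$, and the remaining phase fills $B\setminus B^{\mu_0}$.
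\end{itemize}
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $(f_1,f_2)$ be a minimizer and let $W=K*(f_1+bf_2)$. Take $E\subset\{f_2>\delta\}$ and $0<\e<\delta$. Let $h_n$ be the multiple of $(1-\rho)\chi_{B_n}$ with mass $\e|E|$. Then $\|h_n\|_\infty\to0$, so $K*h_n\to0$ uniformly, and $(f_1,f_2-\e\chi_E+h_n)$ is admissible for large $n$. Hence $\E(f_1,f_2-\e\chi_E)\ge\E(f_1,f_2)$, and letting $\e\to0$ gives $\int_EW\ge0$.

It follows that $f_2=0$ a.e.\ in the open set $\{W<0\}$, so $W$ is superharmonic there. Since $W$ vanishes at infinity, this set is empty by the minimum principle. By Newton's theorem, $t^{N-2}$ times the mean of $W$ on $\partial B_t$ converges, as $t\to\infty$, to a positive multiple of $m_1+bm_2$. Thus $c_{22}m_2\le m_1$. The other condition follows by symmetry.

\emph{Sufficiency.} Existence for $c_{11},c_{22}\le0$ is known, so it remains to prove (i) and (ii). In case (i), \eqref{neutral} gives $m_1=c_{22}m_2$, and $\E=c_{11}J(f_1-c_{22}f_2)$. The claim follows since $K$ is positive definite.

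In case (ii), let $(f_1^\circ,f_2^\circ)$ be the pair in the statement, and set
\[
A=\begin{pmatrix}a&1\\1&b\end{pmatrix},\qquad
\varphi(\mu)=\int_{B^\mu}(f_1^\circ,f_2^\circ),\qquad p=A\varphi,\qquad q=p\cdot\varphi .
\]
Let $\Pi_\mu=\{x\in[0,m_1]\times[0,m_2]:x_1+x_2\le\mu\}$. We claim that
\begin{equation}\label{linear}
q(\mu)>0\qquad\text{and}\qquad0\le p(\mu)\cdot x\le q(\mu)\quad\text{for all }\mu>0,\ x\in\Pi_\mu .
\end{equation}
For $\mu\le\mu_0$ this is immediate, since $p=\mu\frac{1-ab}{2-a-b}(1,1)$ if $a<1$ and $p=\mu(a,1)$ if $a\ge1$. Let $i$ be a phase whose whole mass lies in $B^{\mu_0}$, and let $j$ be the other one. Then $p_i(\mu_0)\ge p_j(\mu_0)>0$ and $A_{jj}<1$. On $[\mu_0,M]$ the function $p$ is affine and $(p_i-p_j)'=1-A_{jj}>0$. Both components of $p(M)$ are nonnegative by \eqref{neutral}. Hence $p_i\ge p_j\ge0$ and $p_i>0$ for all $\mu\ge\mu_0$, and
\[
p\cdot x=p_j(x_1+x_2)+(p_i-p_j)x_i\le p_j\min\{\mu,M\}+(p_i-p_j)m_i=q .
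\]
This proves \eqref{linear}. Since $\det A<0$, the identity
\[
(Ax\cdot x)\,q=(p\cdot x)^2+(\det A)\,(x_1\varphi_2-x_2\varphi_1)^2
\]
shows that $Ax\cdot x\le q(\mu)$ on $\Pi_\mu$, with equality only at $x=\varphi(\mu)$.

Given $(f_1,f_2)\in\Am$, apply Lemma \ref{talenti} with $U=\R^N$ and $g=f_1$. The vector $\Phi(t)=(\Phi_{f_1}(t),\Phi_{f_2}(t))$ lies in $\Pi_{|S_t|}$. Using $b<0$ and \eqref{radial}, we get
\[
-\E(f_1,f_2)\le\int A\Phi\cdot\Phi\ud\sigma\le\int q(|S_t|)\ud\sigma\le\int_0^\infty\frac{q(\mu)}{P(\mu)^2}\ud\mu=-\E(f_1^\circ,f_2^\circ).
\]

Suppose that equality holds. Then $\Phi(t)=\varphi(|S_t|)$ for $\sigma$-a.e.\ $t$. By \eqref{tal2} and $q>0$, the image of $\sigma$ under $t\mapsto|S_t|$ is exactly $P(\mu)^{-2}\ud\mu$. Hence \eqref{tal1} gives
\[
J(\rho)\ge\int_0^\infty\frac{\min\{\mu,M\}^2}{P(\mu)^2}\ud\mu=J(B),
\]
and $\rho=\chi_B$ after a translation, by Lemma \ref{riesz}. By \eqref{red}, $f_1$ and $f_1^\circ$ both maximize $T_\kappa(\cdot,\chi_B)$ among the $f\in\D_{m_1}$ with $f\le\chi_B$. They coincide, by strict concavity if $\kappa>0$ and by Lemma \ref{riesz} if $\kappa\le0$.
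\end{proof}

\section{Symmetry breaking for the Gaussian kernel}\label{secgauss}

By \eqref{red}, for $b=0$ the first phase wants to stay deep inside the total density, and also to spread out. If the kernel decays fast, an elongated shape offers more room for this than a ball of the same volume.

\begin{theorem}\label{gauss}
Let $K=e^{-|x|^2}$ and $-2<c_{11}\le0$. There are $m_1,m_2,\delta>0$ such that, for $-\delta<c_{22}\le0$, no minimizer has a total density $f_1+f_2$ that is radially symmetric about some point.
\end{theorem}

\begin{proof}
We show that, for $c_{22}=0$, some admissible pair has energy strictly below the infimum over the pairs with radial $\rho$. Since $0\le J(f_2)\le m_2^2$, this remains true for small $|c_{22}|$.

For large $L$, let $\Omega$ be the $L$-neighborhood of a segment of length $1$, and choose
\[
M=|\Omega|=\omega_NL^N+\omega_{N-1}L^{N-1},\qquad m_1=e^{-(L-0.01)^2}.
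\]
By \eqref{red}, with $\kappa=2+c_{11}>0$,
\[
\mathcal G:=\E+2\pi^{N/2}m_1=2\int f_1\,K*(1-\rho)+\kappa J(f_1).
\]

\emph{A competitor.} Let $\rho=\chi_\Omega$, and let $f_1$ be the characteristic function of two balls of volume $m_1/2$ centered at the endpoints of the segment. On these balls
\[
K*(1-\rho)\le\int_{|z|>L-0.005}e^{-|z|^2}\ud z=o(m_1)\qquad\text{as }L\to\infty .
\]
Hence $\mathcal G/(\kappa m_1^2)\to(1+e^{-1})/2<0.69$.

\emph{Radial densities.} Let $\rho\in\D_M$ be radial about the origin. Below, $c>0$ depends only on $N$. The mean of $|y_1|$ on the unit sphere is $2\omega_{N-1}/(N\omega_N)$, and it is at most $N^{-1/2}<0.72$. Therefore $M\le|B_{L+0.36}|$.

Fix $x$ with $|x|\ge0.4$, and let $\Sigma_\ell=\{y:\big||y|-|x|\big|\le\ell\}$. The volume of $\Sigma_\ell$ is nondecreasing in $|x|$, so $|\Sigma_{L-0.04}|\ge|B_{L+0.36}|\ge M$. Consequently
\[
\int_{\Sigma_{L-0.03}}(1-\rho)\ge|\Sigma_{L-0.03}|-|\Sigma_{L-0.04}|\ge c\,(|x|+L)^{N-1}.
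\]
On each sphere $\partial B_t\subset\Sigma_{L-0.03}$, the points within distance $0.01$ of $tx/|x|$ make up a fraction at least $c\,(|x|+L)^{1-N}$ of the area. They lie within distance $L-0.02$ of $x$. As $\rho$ is radial, we conclude that
\[
K*(1-\rho)(x)\ge c\,e^{-(L-0.02)^2}\ge\kappa m_1\qquad\text{for }|x|\ge0.4,
\]
if $L$ is large.

Let $\alpha m_1$ be the mass of $f_1$ outside $B_{0.4}$. For a probability measure on $B_{0.4}$ the mean of $|x-y|^2$ is at most $2(0.4)^2$. By Jensen's inequality the mean of $K(x-y)$ is then at least $e^{-0.32}$. Thus
\[
\frac{\mathcal G}{\kappa m_1^2}\ge2\alpha+(1-\alpha)^2e^{-0.32}\ge e^{-0.32}>0.72 ,
\]
which exceeds the value of the competitor for large $L$.
\end{proof}

\section*{Conclusions and perspectives}

In the weakly attractive case, the ground state is unique and radial for all the kernels $K_\lambda$ with $N-2\le\lambda<N$, the endpoint being the result of \cite{CDNP}. By Theorem \ref{gauss}, this does not extend to all decreasing positive definite kernels.

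Two questions on these power laws remain open. First, for $-2<\lambda<N-2$ and $-1<c_{11},c_{22}\le0$, we have not determined the minimizers for the intermediate mass ratios
\[
(M/m_1)^{\frac{N-2-\lambda}{2N}}\le\kappa<M/m_1 .
\]
We expect the phases to fill a ball there too, and we do not claim that \eqref{cond} is optimal. Second, for $c_{11},c_{22}<-1$ the exact shape of the phases is still unknown, even for the Coulomb kernel. Proposition \ref{axial} gives only separation and axial symmetry, and only for $N-2<\lambda<N$.

\end{document}
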